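# LOCAL LIMIT THEOREMS FOR THE NUMBER OF NODAL DOMAINS OF STATIONARY GAUSSIAN FIELDS

Claude

*Autonomous unpublished manuscript*

Let $N_R$ be the number of nodal domains, or of components of an excursion set, of a smooth stationary Gaussian field in the cube $[-R,R]^d$. When correlations decay fast enough, $N_R$ is known to be asymptotically normal. We prove the corresponding local limit theorem, which gives the asymptotics of the individual probabilities $P(N_R=k)$. It covers the Bargmann–Fock field in every dimension $d\geq2$ and at every level. The proof shows that $N_R$ contains, conditionally, a binomial summand whose number of trials is proportional to the volume, even when the field is real analytic. This requires only that the spectral measure dominate a multiple of Lebesgue measure on some ball and that the covariance decay like some negative power. We also obtain a lower bound of volume order for the variance, with no decay assumption, and a local limit theorem for level crossings of stationary Gaussian processes.

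**1. Introduction.** Let $f$ be a smooth, centered, stationary Gaussian field on $\mathbb R^d$, and fix a level $\ell\in\mathbb R$. Let $N_R$ count the components of $\{f\geq\ell\}$, or of $\{f=\ell\}$, that lie in the interior of $\Lambda_R=[-R,R]^d$. Nazarov and Sodin (2009, 2016) established the law of large numbers for such counts. Beliaev, McAuley and Muirhead (2024) proved the central limit theorem for fields with rapidly decaying correlations. The standard example is the Bargmann–Fock field, whose covariance is $e^{-|x|^2/2}$.

The central limit theorem describes the law of $N_R$ on intervals of length comparable to $\sigma_R=(\operatorname{Var}N_R)^{1/2}$. It does not determine the probability of a given value, or even the probability that $N_R$ is even. For the same fields we prove that

$$\sup_{k\in\mathbb Z}\Big|\sigma_RP(N_R=k)-\phi\Big(\frac{k-EN_R}{\sigma_R}\Big)\Big|\to0,\tag{1}$$

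where $\phi$ is the standard normal density. More generally, under weak conditions on the spectrum, every limit theorem for $N_R$ at the scale $R^{d/2}$ holds in the local form.

A classical way to pass from an integral to a local theorem is to condition until what remains is a sum of independent variables. It was used by Dobrushin and Tirozzi (1977) for Gibbs fields and by Penrose and Peres (2011) in stochastic geometry. A related device is the extraction of a Bernoulli part; see McDonald (1979) and Aizenman, Germinet, Klein and Warzel (2009). In spatial models one conditions on everything outside a family of separated boxes. For an analytic field this leaves no randomness, since the field is determined by its values on any open set. Every admissible perturbation is felt throughout $\Lambda_R$, and it may change the topology near any critical point whose value is close to $\ell$.

We nevertheless obtain an exact identity

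$$N_R=Y_R+B_R,\tag{2}$$

in which, conditionally on a suitable $\sigma$-field, $Y_R$ is fixed and $B_R$ is binomial with order $R^d$ trials. We first split off a sum of small bumps with random signs. A bump placed at a local maximum of height close to $\ell$ switches one small component on or off. We then reveal, around every other point, the nearest signs until the remaining ones cannot affect the topology there. The unrevealed signs stay independent, and a positive proportion of the switches survive.

Section 2 gives the definitions and recalls the known central limit theorems. The results are stated and discussed in Section 3 and are deduced from (2) in Section 4. Sections 5 and 6 prove (2).

NOTATION. We write $|u|_m(x)=\sum_{i=0}^m|\nabla^iu(x)|$, with Euclidean norms, and $\|u\|_{m,Q}=\sup_Q|u|_m$. We put

$$Du(x)=|u(x)-\ell|+|\nabla u(x)|.$$

Positive constants $c,C$ may depend on $\ell$ and on the law of $f$, but not on $R$, which is always assumed sufficiently large. The symbol $O(R^{-\infty})$ denotes a quantity that is $O(R^{-A})$ for every $A>0$.

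**2. Preliminaries.** Write

$$K(x)=E[f(0)f(x)]=\int e^{ix\cdot\lambda}\rho(d\lambda).$$

The following conditions will be used.

(C.1) The sample paths of $f$ are of class $C^3$.

(C.2) For some $a>0$ and some open ball $U$, we have $\rho(d\lambda)\geq a\,d\lambda$ on $U$.

(C.3) For some $0<\alpha\leq1$, we have $\int_{\Lambda_R}K^2(x)\,dx=O(R^{d-\alpha})$.

If $K$ is integrable and not identically zero, then $\rho$ has a continuous density, and (C.2) and (C.3) both hold. By symmetry, the inequality in (C.2) extends to $V=U\cup(-U)$. Under (C.1), $K$ has bounded derivatives up to order six. By Fernique's theorem, $\|f\|_{3,Q}$ has finite moments of all orders for every bounded $Q$.

Put $\Lambda=\Lambda_R$. For $x\in\Lambda$, define $D_\Lambda u(x)$ in the same way as $Du(x)$, but omit from the gradient each $\partial_iu$ for which $|x_i|=R$. A $C^2$ function $u$ is *regular* if $D_\Lambda u>0$ throughout $\Lambda$. Its excursion set is $\mathcal E(u)=\{x\in\Lambda:u(x)\geq\ell\}$.

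From now on, $N_R=\mathcal N(\mathcal E(f))$ denotes any one of the following counts:

(a) the number of components of $\mathcal E(f)$ that do not meet $\partial\Lambda$;

(b) for $d\geq2$, the number of components of $\{f=\ell\}\cap\Lambda$ that do not meet $\partial\Lambda$;

(c) the Euler characteristic of $\mathcal E(f)$;

(d) for $d=1$, the number of upcrossings of $\ell$ in $\Lambda$.

For regular $f$, the set in (b) is the boundary of $\mathcal E(f)$ relative to $\Lambda$. By the Jordan–Brouwer theorem, (b) also counts the components of $\{f\neq\ell\}$ inside $\Lambda$. When $\ell=0$, these are the nodal domains.

Each $\mathcal N$ makes sense for any union $\mathcal E$ of components of the excursion set of a regular function. We use only two of its properties.

(N.1) $\mathcal N$ is invariant under homeomorphisms of $\Lambda$ that preserve every face.

(N.2) Let $B$ be a closed ball in the interior of $\Lambda$, disjoint from $\mathcal E$. If $\mathcal C$ is a convex body in the interior of $B$, then $\mathcal N(\mathcal E\cup\mathcal C)=\mathcal N(\mathcal E)+1$.

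Lemmas 9 and 10 will show that $f$ is almost surely regular and that the counts are locally constant on regular functions. In particular, they are random variables.

When $d=1$, let $Z_R$ be the number of solutions of $f(x)=\ell$ in $[-R,R]$. The following results are known.

PROPOSITION 1. (i) *Let $d\geq2$ and $f=q*W$, where $W$ is white noise. Suppose that $q\neq0$ is even and of class $C^5$, and that its derivatives of orders $0$ to $5$ are $O(|x|^{-b})$ for some $b>9d$. For the counts* (a) *and* (b), *there is $\sigma\geq0$ such that $R^{-d}\operatorname{Var}N_R\to\sigma^2$ and $R^{-d/2}(N_R-EN_R)$ converges in distribution to $N(0,\sigma^2)$.*

(ii) *Let $d=1$ and assume* (C.1). *Suppose either that $\ell=0$ and $K,K''\in L^2$, or that $K,K',K''\in L^1$. Then $R^{-1/2}(Z_R-EZ_R)$ converges in distribution to a centered normal law.*

Part (i) is due to Beliaev, McAuley and Muirhead (2024), whose assumptions on $q$ are slightly weaker. For part (ii), see Cuzick (1976), Slud (1991) and Azaïs and Wschebor [(2009), Chapter 10].

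**3. Statements and discussion of the main results.** For probability laws on $\mathbb R$ we use the bounded Lipschitz distance. This is the supremum of the difference of their integrals over functions bounded by 1 with Lipschitz constant at most 1. It metrizes convergence in distribution.

THEOREM 2. *Assume* (C.1)–(C.3). *Suppose that $X_R=R^{-d/2}(N_R-a_R)$ converges in distribution to a law $\nu$, for some constants $a_R$. Then $\nu$ has a real analytic density $p$, and*

$$\sup_{k\in\mathbb Z}\Big|R^{d/2}P(N_R=k)-p\Big(\frac{k-a_R}{R^{d/2}}\Big)\Big|\leq C\Delta_R\log(2+\Delta_R^{-1})+O(R^{-\infty}),$$

*where $\Delta_R\to0$ is the bounded Lipschitz distance between the law of $X_R$ and $\nu$.*

THEOREM 3. *In the setting of Proposition* 1(i), *we have $\sigma>0$ at every level, and the local limit theorem* (1) *holds. Moreover,*

$$\sum_{k\in\mathbb Z}\Big|P(N_R=k)-\frac1{\sigma_R}\phi\Big(\frac{k-EN_R}{\sigma_R}\Big)\Big|\to0.$$

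REMARK 1. Beliaev, McAuley and Muirhead (2024) prove that $\sigma>0$ under the additional assumption $\int q>0$. Theorem 3 removes this assumption, so the spectral density may vanish at, or near, the origin. Theorem 2 also applies to other central limit theorems at the scale $R^{d/2}$, such as that of Estrade and León (2016) for the Euler characteristic. It transfers rates of convergence with the loss of one logarithm. We know of no earlier local limit theorem for these counts.

For crossings, the local theorem has a different form.

THEOREM 4. *Let $d=1$, $K(0)=1$ and $K\in L^2$, and assume* (C.1) *and* (C.2). *Suppose that $R^{-1/2}(Z_R-a_R)$ converges in distribution, as it does in Proposition* 1(ii). *Then the limit has a density $p$, and*

$$\sup_{k\in\mathbb Z}\Big|\sqrt R\,P(Z_R=k)-\big(1+(-1)^k\vartheta^2\big)\,p\Big(\frac{k-a_R}{\sqrt R}\Big)\Big|\to0,$$

*where $\vartheta=P(|f(0)|\leq|\ell|)$.*

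REMARK 2. Thus crossings obey the usual local limit theorem exactly when $\ell=0$. This case includes the zeros of the process with covariance $\sin x/x$.

The last result does not presuppose any limit theorem.

THEOREM 5. (i) *Under* (C.1) *and* (C.2), *we have $\operatorname{Var}N_R\geq cR^d$, the value $+\infty$ being allowed.*

(ii) *If* (C.3) *also holds, then $\sup_kP(N_R=k)\leq CR^{-d/2}$. Furthermore, for every fixed integer $m\geq2$ and every $k$,*

$$P(N_R\equiv k \bmod m)=\frac1m+O(R^{-\infty}).$$

REMARK 3. By Theorem 3, the orders $R^d$ and $R^{-d/2}$ cannot be improved in general. For earlier lower bounds on fluctuations in the plane, valid at certain levels, see Beliaev, McAuley and Muirhead (2022). Nazarov and Sodin (2020) obtained a lower bound of some positive polynomial order for ensembles on the two-dimensional sphere. The idea of using critical points with nearly zero value as random switches appears in their work.

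REMARK 4. Condition (C.2) excludes monochromatic waves, whereas the theorem of Nazarov and Sodin (2020) covers spherical harmonics. For long range dependent fields whose fluctuations exceed $R^{d/2}$, Theorem 5 applies under its stated conditions, but we do not claim a local limit theorem.

**4. Proofs of the results.** The next proposition is the precise form of (2). It is proved in Section 6.

PROPOSITION 6. *Assume* (C.1) *and* (C.2). *The field $f$ can be realized on a probability space carrying a $\sigma$-field $\mathcal G_R$ and $\mathcal G_R$-measurable integers $Y_R$ and $M_R\geq0$ with the following properties.*

(i) *Given $\mathcal G_R$, the variable $N_R-Y_R$ is binomial with parameters $M_R$ and $1/2$. The signs of $f-\ell$ at the vertices of $\Lambda$ are $\mathcal G_R$-measurable.*

(ii) *$EM_R\geq cR^d$.*

(iii) *Under* (C.3), *$P(M_R<cR^d)=O(R^{-\infty})$.*

Since $\cos(t/2)\leq e^{-t^2/8}$ for $|t|\leq\pi$, parts (i) and (iii) have the following consequence.

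LEMMA 7. *Assume* (C.1)–(C.3). *Uniformly over $|t|\leq\pi$ and over $\mathcal G_R$-measurable $H$ with $|H|\leq1$,*

$$|E[He^{itN_R}]|\leq E|\cos(t/2)|^{M_R}\leq e^{-ct^2R^d}+O(R^{-\infty}).$$

PROOF OF THEOREM 5. The conditional variance of $N_R$ given $\mathcal G_R$ is $M_R/4$, which proves (i). Part (ii) follows from Lemma 7 by Fourier inversion on $\mathbb Z$ and on $\mathbb Z/m\mathbb Z$. $\square$

PROOF OF THEOREM 2. Let $\varphi_R$ and $\varphi$ be the characteristic functions of $X_R$ and $\nu$. By Lemma 7,

$$|\varphi_R(t)|\leq e^{-ct^2}+O(R^{-\infty}),\qquad |t|\leq\pi R^{d/2}.$$

Hence $|\varphi(t)|\leq e^{-ct^2}$ for all $t$, and $\nu$ has a real analytic density. We also have $|\varphi_R(t)-\varphi(t)|\leq2(1+|t|)\Delta_R$.

With $z=(k-a_R)R^{-d/2}$, inversion gives

$$R^{d/2}P(N_R=k)=\frac1{2\pi}\int_{|t|\leq\pi R^{d/2}}e^{-itz}\varphi_R(t)\,dt.$$

For any $T\geq1$, the difference between this and $p(z)$ is at most

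$$C\big(T^2\Delta_R+e^{-cT^2}\big)+O(R^{-\infty})$$

in absolute value. Take $T^2$ to be a large multiple of $\log(2+\Delta_R^{-1})$. $\square$

PROOF OF THEOREM 3. Here $K=q*q$ is integrable and of class $C^{10}$, so (C.1)–(C.3) hold. Theorem 5(i) gives $\sigma>0$. Since $\sigma_R\sim\sigma R^{d/2}$, Theorem 2 gives (1).

By (1), the terms with $|k-EN_R|\leq T\sigma_R$ contribute $o(1)$ to the sum in the theorem, for each fixed $T\geq1$. By Chebyshev's inequality, the other terms contribute at most $CT^{-2}$. Let $T\to\infty$. $\square$

The parity of $Z_R$ is determined by the values of $f$ at the two endpoints. We need to know that these values have little influence on the size of $Z_R$.

LEMMA 8. *Under the assumptions of Theorem 4, there is a copy $\widetilde Z_R$ of $Z_R$, independent of $v=(f(-R),f(R))$, such that $E|Z_R-\widetilde Z_R|=o(\sqrt R)$.*

PROOF. Since $K$ is square integrable and uniformly continuous, it tends to zero at infinity. The covariance matrix $\Sigma$ of $v$ therefore tends to the identity. Gaussian regression gives $f=f^\circ+v\cdot h$, where $f^\circ$ is independent of $v$ and $h(x)=\Sigma^{-1}(K(x+R),K(x-R))$. The function $h$ is uniformly bounded, and $K\in L^2$ implies $\int_{-R}^R|h|=o(\sqrt R)$.

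Let $\widetilde v$ be a copy of $v$ independent of $f$, and set

$$f_s=f^\circ+(v\cos s+\widetilde v\sin s)\cdot h,\qquad 0\leq s\leq\pi/2.$$

Each $f_s$ has the law of $f$ and is independent of $\dot f_s=\partial_sf_s$.

Let $\Theta$ be smooth and nondecreasing, equal to 0 below $\ell-\eta$ and to 1 above $\ell+\eta$, where $0<\eta<1$. Put

$$z_\eta(s)=\int_{-R}^R\Theta'(f_s)|f_s'|\,dx.$$

Almost surely, $z_\eta$ is Lipschitz and $f_s'$ has finitely many zeros in $[-R,R]$ for almost every $s$. For such $s$,

$$z_\eta'(s)=\int_{-R}^R\operatorname{sgn}(f_s')\big(\Theta'(f_s)\dot f_s\big)'\,dx.$$

Consequently $|z_\eta'(s)|\leq2\sum_x\Theta'(f_s(x))|\dot f_s(x)|$, where $x$ runs over the two endpoints and the critical points of $f_s$. Independence and Rice's formula give

$$E|z_\eta'(s)|\leq C\Big(1+\int_{-R}^R|h|\Big),$$

uniformly in $\eta$, because $\int\Theta'=1$. Integrate in $s$ and let $\eta\to0$. By Fatou's lemma, the number $\widetilde Z_R$ of crossings of $f_{\pi/2}$ has the required properties. $\square$

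PROOF OF THEOREM 4. Condition (C.3) holds with $\alpha=1$. Take $N_R$ to be the number of upcrossings. Then

$$Z_R=2N_R+\mathbb I_{\{f(-R)>\ell\}}-\mathbb I_{\{f(R)>\ell\}},$$

so $Z_R-2N_R$ is $\mathcal G_R$-measurable. Put $X_R=(Z_R-a_R)/\sqrt R$ and

$$\varphi_R(t)=Ee^{itX_R},\qquad \varphi_R^*(t)=E[(-1)^{Z_R}e^{itX_R}].$$

By Lemma 7, both functions are bounded in modulus by $e^{-ct^2}+O(R^{-\infty})$ for $|t|\leq\pi\sqrt R/2$. In particular, the limit $\varphi$ of $\varphi_R$ is integrable, and the density $p$ exists.

The variable $(-1)^{Z_R}$ is the product of the signs of $f(\pm R)-\ell$, so its mean tends to $\vartheta^2$. Lemma 8 then gives $\varphi_R^*(t)\to\vartheta^2\varphi(t)$. Finally, with $z=(k-a_R)/\sqrt R$,

$$\sqrt R\,P(Z_R=k)=\frac1{2\pi}\int_{|t|\leq\pi\sqrt R/2}e^{-itz}\big(\varphi_R(t)+(-1)^k\varphi_R^*(t)\big)\,dt.$$

The preceding bounds allow us to pass to the limit, uniformly in $k$. $\square$

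**5. Auxiliary results for the proof of Proposition 6.** Conditions (C.1) and (C.2) are in force from now on. The first two lemmas are versions of the standard stability and Bulinskaya lemmas; compare Nazarov and Sodin (2016).

LEMMA 9. *Let $B_1,\ldots,B_n$, $n\geq0$, be disjoint closed balls in the interior of $\Lambda$, and put $\Lambda'=\Lambda\setminus\bigcup B_j$. Let $u_t=(1-t)u_0+tu_1$, where $u_0,u_1\in C^2$. Suppose that, for every $t\in[0,1]$, we have $u_t<\ell$ on each $\partial B_j$ and $D_\Lambda u_t>0$ on $\Lambda'$. Then a homeomorphism of $\Lambda$ preserving every face carries $\mathcal E(u_0)\cap\Lambda'$ onto $\mathcal E(u_1)\cap\Lambda'$.*

PROOF. Let $w_t$ be the vector field with components $(R^2-x_i^2)\partial_iu_t$. By assumption, $w_t\cdot\nabla u_t>0$ wherever $u_t=\ell$ in $\overline{\Lambda'}$. By compactness, there is $\eta>0$ such that this inequality holds wherever $|u_t-\ell|\leq\eta$ in $\overline{\Lambda'}$, and such that $u_t<\ell-\eta$ on every $\partial B_j$.

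Choose a smooth $\chi$, supported in $(-\eta,\eta)$ and equal to 1 near zero. Consider the vector field

$$-\chi(u_t-\ell)\,(u_1-u_0)\,\frac{w_t}{w_t\cdot\nabla u_t}$$

on $\Lambda'$, extended by zero to the balls. It is of class $C^1$ and is tangent to every face. Its flow therefore consists of homeomorphisms of $\Lambda$ that preserve the faces and fix the balls.

Along a trajectory in $\Lambda'$, the quantity $y=u_t-\ell$ satisfies $y'=(u_1-u_0)(1-\chi(y))$. The right-hand side vanishes when $y$ is near zero, so the sign of $y$ is constant. $\square$

LEMMA 10. (i) *Let $u$ be a random $C^2$ function on a unit cube $Q\subset\mathbb R^m$, $m\geq0$, and let $S\subset Q$. Suppose that $E\|u\|_{2,Q}^{m+1}\leq A$, and that $(u(x),\nabla u(x))$ has a density bounded by $A$ for each $x\in S$. Then*

$$P\big(\inf_SDu\leq t\big)\leq C(A,m)\sqrt t,\qquad t>0.$$

(ii) *We have $P(\inf_\Lambda D_\Lambda f\leq t)\leq CR^d\sqrt t$.*

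PROOF. (i) We may assume $t\leq1$. Choose a $t$-net of $S$ consisting of at most $Ct^{-m}$ points of $S$. By Markov's inequality, $\|u\|_{2,Q}\leq t^{-1/(2m+2)}$ except on an event of probability at most $A\sqrt t$.

When this bound holds and $\inf_SDu\leq t$, some point of the net satisfies $Du\leq Ct^{1-1/(2m+2)}$. At a given point this has probability at most $Ct^{m+1/2}$. Summing over the net proves (i).

(ii) A nontrivial linear combination of distinct partial derivatives of $f$ at one point has variance at least $a\int_V|P(\lambda)|^2d\lambda$, for a nonzero polynomial $P$. These derivatives therefore form a nondegenerate Gaussian vector. Cover each face of $\Lambda$, including $\Lambda$ itself, by unit cubes of the same dimension, and apply (i) to the restrictions of $f$. $\square$

Fix a smooth, even, nonnegative function $G$ with compact support in $V$ and integral 1. Put

$$g(x)=\int e^{ix\cdot\lambda}G(\lambda)\,d\lambda,\qquad g_j(x)=g(x-j).$$

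Then $g$ is a real Schwartz function with $g(0)=1$. The function

$$\tau(r)=\sup_x\sum_{j\in\mathbb Z^d,\ |x-j|\geq r}|g_j|_2(x)\tag{3}$$

is finite and nonincreasing, and it decays faster than every power of $r$. Fix an integer $L\geq2$ and a constant $C_1$ such that

$$\tau(L-1)<\tfrac18,\qquad \omega(r):=C_1(1+r)^{-2d-2}\geq2\tau(r)\quad(r\geq0).\tag{4}$$

The next lemma extracts independent signs from $f$.

LEMMA 11. *There is $s>0$ with the following property. For every finite $J\subset\mathbb Z^d$ and every $\delta>0$, one can realize $f$ together with independent $N(0,s^2)$ variables $\zeta_j$ and signs $\varepsilon_j$, $j\in J$, a random set $I\subset J$ and a random $C^3$ function $F$, so that*

$$f=F+\delta\sum_{j\in I}\varepsilon_jg_j\tag{5}$$

*and the following statements hold.*

(i) *Given $(F,I)$, the vector $(\varepsilon_j)_{j\in I}$ is uniform on $\{-1,1\}^I$.*

(ii) *Given $f$ and $(\zeta_j)$, the events $\{j\in I,\ \varepsilon_j=1\}$ are independent, with probabilities $\frac12\min\{1,e^{2\delta(\zeta_j-\delta)/s^2}\}$.*

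PROOF. For a finite sum $P(\lambda)=\sum_kc_ke^{ix_k\cdot\lambda}$, we have

$$\sum_kc_kg_j(x_k)=\int P(\lambda)G(\lambda)e^{-ij\cdot\lambda}d\lambda.$$

Cover $V$ by finitely many disjoint cubes of side $2\pi$, and apply Bessel's inequality on each. Together with (C.2), this gives

$$\sum_{j\in\mathbb Z^d}\Big|\sum_kc_kg_j(x_k)\Big|^2\leq C\int|PG|^2d\lambda\leq s^{-2}\int|P|^2d\rho$$

for some $s>0$. Thus $K(x-y)-s^2\sum_{j\in J}g_j(x)g_j(y)$ is a covariance function. We may therefore write $f=f^*+\sum_{j\in J}\zeta_jg_j$, where $f^*$ is Gaussian and independent of $(\zeta_j)$. This identity also provides a $C^3$ version of $f^*$.

Let $\gamma$ be the $N(0,s^2)$ density. Independently for each $j$, draw a fair sign $\varepsilon_j$, and put $j$ in $I$ with probability

$$\min\{1,\gamma(\zeta_j-2\delta\varepsilon_j)/\gamma(\zeta_j)\}.$$

This gives (ii). Set $\eta_j=\zeta_j-\delta\varepsilon_j\mathbb I_{\{j\in I\}}$ and $F=f^*+\sum_j\eta_jg_j$, so that (5) holds.

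On the event $j\in I$, the joint density of $(\eta_j,\varepsilon_j)$ at $(y,\pm1)$ is $\frac12\min\{\gamma(y-\delta),\gamma(y+\delta)\}$. This does not depend on the sign. Hence the signs indexed by $I$ are independent and fair given $f^*$, $(\eta_j)$ and $I$, which proves (i). $\square$

We next describe the places where a sign will act as a switch. If (C.3) holds, put

$$\beta=\frac{\alpha}{2d+12},\qquad \theta=\frac{\beta}{6d+4}.$$

Otherwise put $\theta=1/2$. We use parameters $r_0\in(0,1/2]$ and $\delta\in(0,1]$ satisfying

$$g(x)\geq\tfrac34\quad(|x|\leq r_0),\qquad 2\delta(1+\tau(0))<r_0^2/2.\tag{6}$$

With $\lambda_{\max}$ denoting the largest eigenvalue, define

$$\begin{aligned}
\psi_1(u)&=2-8\delta^{-1}\big(|u(0)-\ell-\delta|+|\nabla u(0)|\big),\\
\psi_2(u)&=-1-\max_{|x|\leq r_0}\lambda_{\max}(\nabla^2u(x)),\\
\psi_3(u)&=\min_{r_0\leq|x|\leq R^\theta}\frac{Du(x)}{\delta\omega(|x|)}-1.
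\end{aligned}$$

Let $\psi$ be the positive part of $\min\{1,\psi_1,\psi_2,\psi_3\}$. A site $j$ is called *good* if $\psi(f(j+\cdot))>0$.

LEMMA 12. *There are $r_0$ and $\delta$ satisfying* (6), *and $p_0>0$, all independent of $R$, such that $P(\psi(f)=1)\geq p_0$.*

PROOF. Let $P_v$ be the conditional law of $f$ given $(f(0),\nabla f(0))=v$, where $|v|\leq|\ell|+2$. All estimates below are uniform in such $v$. By Gaussian regression, the moments of $\|f\|_{3,Q}$ under $P_v$ are bounded uniformly over unit cubes $Q$.

The nondegeneracy noted in Lemma 10 shows that, under $P_v$, the Hessian at zero is a nondegenerate Gaussian symmetric matrix. Its covariance is fixed and its mean is bounded. Hence

$$P_v\big(\lambda_{\max}(\nabla^2f(0))\leq-3\big)\geq3p_*$$

for some $p_*>0$. Choose $r_0$ so small that the first condition in (6) holds and

$$P_v\big(r_0\sup_{|x|\leq1}|\nabla^3f(x)|>1\big)\leq p_*.$$

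Then $P_v(\psi_2\geq1)\geq2p_*$.

We claim that the covariance matrix of $(f(0),\nabla f(0),f(x),\nabla f(x))$ is uniformly positive definite for $|x|\geq r_0$. Its quadratic form dominates

$$a\int_V|P_1(\lambda)+e^{ix\cdot\lambda}P_2(\lambda)|^2d\lambda,$$

where $P_1,P_2$ are the corresponding polynomials of degree at most one. This form depends continuously on $x$, and it is positive definite for $x\neq0$ by analyticity. By the Riemann–Lebesgue lemma, it tends to $a\int_V(|P_1|^2+|P_2|^2)$ as $|x|\to\infty$. The claim follows.

Thus, under $P_v$, the density of $(f(x),\nabla f(x))$ is uniformly bounded for $|x|\geq r_0$. Apply Lemma 10(i) to the part of each unit lattice cube lying in this region. We obtain

$$P_v(\psi_3<1)\leq C(r_0)\sqrt\delta\sum_{z\in\mathbb Z^d}(1+|z|)^{-d-1}.$$

Choose $\delta$ so small that this is at most $p_*$ and (6) holds.

The event $\psi_1\geq1$ depends only on $v$, implies $|v|\leq|\ell|+2$, and has positive probability. We may take $p_0=p_*P(\psi_1\geq1)$. $\square$

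Fix these values of $r_0,\delta,p_0$, and set

$$J=L\mathbb Z^d\cap\Lambda_{R/2},\qquad \Psi(u)=\sum_{j\in J}\psi(u(j+\cdot)).$$

There are at least $\Psi(f)$ good sites in $J$. By stationarity, $E\Psi(f)\geq p_0|J|$.

LEMMA 13. *Under* (C.3), *we have $P(\Psi(f)<p_0|J|/2)\leq e^{-cR^\beta}$.*

PROOF. Let $h$ lie in the unit ball of the Cameron–Martin space $\mathcal H$ of $f$. Thus $h(x)=E[Xf(x)]$ for a Gaussian variable $X$ with $EX^2\leq1$. It follows that $|h|_3\leq C$ everywhere. By the Cauchy–Schwarz inequality,

$$\int_\Lambda h^2=E\Big[X\int_\Lambda fh\Big]\leq\Big(\iint_{\Lambda^2}K^2(x-y)\,dx\,dy\Big)^{1/4}\Big(\int_\Lambda h^2\Big)^{1/2}.$$

Condition (C.3) now gives $\int_\Lambda h^2\leq CR^{d-\alpha/2}$.

For a unit cube $Q$ and $0<\eta\leq1$,

$$\|h\|_{2,Q}\leq C\big(\eta\|h\|_{3,Q}+\eta^{-2-d/2}\|h\|_{L^2(Q)}\big).$$

This follows from Taylor's formula on subcubes of side $\eta$ and the equivalence of norms on quadratic polynomials. Sum over the unit lattice cubes contained in $\Lambda$, and take $\eta=R^{-\beta}$. Then

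$$\sum_Q\|h\|_{2,Q}\leq CR^d\big(\eta+\eta^{-2-d/2}R^{-\alpha/4}\big)\leq CR^{d-\beta}.$$

The functional $\psi$ is Lipschitz for the $C^2$ norm on the ball of radius $R^\theta$, with constant $CR^{(2d+2)\theta}$. Each unit cube meets at most $CR^{d\theta}$ of the translates of this ball by points of $J$. Therefore, for all $u$ and all $h\in\mathcal H$,

$$|\Psi(u+h)-\Psi(u)|\leq CR^{(3d+2)\theta+d-\beta}\|h\|_{\mathcal H}=CR^{d-\beta/2}\|h\|_{\mathcal H}.$$

The Gaussian concentration inequality [see Ledoux (2001)] states that a functional with Lipschitz constant $\Gamma$ along $\mathcal H$ falls more than $t$ below its mean with probability at most $e^{-t^2/(2\Gamma^2)}$. Take $t=p_0|J|/2\geq cR^d$. $\square$

**6. Proof of Proposition 6.** Use the representation (5), with $J$ and $\delta$ as above. For $t\in[-1,1]^I$, write

$$F_t=F+\delta\sum_{j\in I}t_jg_j,$$

so that $f=F_\varepsilon$. Let $B_j$ be the closed ball of radius $r_0$ centered at $j$. For $j\in J$, these balls are disjoint and lie in the interior of $\Lambda$.

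Call $j\in I$ a *switch* if the following hold for every $t\in[-1,1]^I$:

(S.1) $F_t$ has negative definite Hessian on $B_j$, and $F_t<\ell$ on $\partial B_j$.

(S.2) $\max_{B_j}F_t>\ell$ if $t_j=1$, and $\max_{B_j}F_t<\ell$ if $t_j=-1$.

Let $\Lambda'$ be $\Lambda$ with the balls of all switches removed. The switches and $\Lambda'$ depend only on $(F,I)$.

For $x\in\Lambda'$ and $r\geq0$, define the margin

$$\mu_\varepsilon(x,r)=D_\Lambda\Big(F+\delta\sum_{i\in I,\ |x-i|<r}\varepsilon_ig_i\Big)(x)-\delta\sum_{i\in I,\ |x-i|\geq r}|g_i|_2(x).$$

It involves only the signs at distance less than $r$ from $x$. By the triangle inequality, it is nondecreasing in $r$ and satisfies

$$D_\Lambda F_t(x)\geq\mu_\varepsilon(x,r)\quad\text{if }t_i=\varepsilon_i\text{ whenever }|x-i|<r,\tag{7}$$

$$\mu_\varepsilon(x,r)\geq D_\Lambda F_\varepsilon(x)-2\delta\tau(r).\tag{8}$$

Call a switch $j$ *free* if

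$$\mu_\varepsilon(x,|x-j|)>0\qquad\text{for every }x\in\Lambda'.$$

Let $S(\varepsilon)$ be the set of free switches, and put $M_R=|S(\varepsilon)|$. These objects are measurable: face by face, they are defined by strict inequalities for continuous functions on countable unions of compact sets.

LEMMA 14. *Fix $(F,I)$. If a sign vector $\varepsilon'$ agrees with $\varepsilon$ outside $S(\varepsilon)$, then $S(\varepsilon')=S(\varepsilon)$. Moreover, the quantity*

$$\mathcal N(\mathcal E(F_{\varepsilon'}))-\#\{j\in S(\varepsilon):\varepsilon_j'=1\}\tag{9}$$

*is the same for all such $\varepsilon'$, and so are the signs of $F_{\varepsilon'}-\ell$ at the vertices of $\Lambda$.*

PROOF. There is nothing to prove if $S=S(\varepsilon)$ is empty. Otherwise, for $x\in\Lambda'$, let $r_x$ be the distance from $x$ to $S$. A nearest point of $S$ is free, so $\mu_\varepsilon(x,r_x)>0$.

For $r\leq r_x$, the two margins $\mu_\varepsilon(x,r)$ and $\mu_{\varepsilon'}(x,r)$ are equal, because they involve no sign indexed by $S$. For $r\geq r_x$, both are positive by monotonicity. They are therefore positive for exactly the same pairs $(x,r)$, and $S(\varepsilon')=S$.

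If $t$ lies on the segment from $\varepsilon$ to $\varepsilon'$, then (7) with $r=r_x$ gives $D_\Lambda F_t>0$ on $\Lambda'$. In particular, $F_t-\ell$ cannot change sign at a vertex. By (S.1), Lemma 9 and (N.1),

$$\mathcal N(\mathcal E(F_{\varepsilon'})\cap\Lambda')=\mathcal N(\mathcal E(F_\varepsilon)\cap\Lambda').$$

For a switch $j$, conditions (S.1) and (S.2) show that $\mathcal E(F_{\varepsilon'})\cap B_j$ is empty when $\varepsilon_j'=-1$. When $\varepsilon_j'=1$, it is a convex body in the interior of $B_j$. By (N.2), each switch with positive sign adds exactly one to the count. The switches outside $S$ keep their signs, so (9) does not depend on $\varepsilon'$. $\square$

The next lemma supplies free switches. Put

$$\Omega_R=\Big\{\inf_\Lambda D_\Lambda f>2\delta\tau(R^\theta)\Big\}.$$

By Lemma 10(ii) and the rapid decay of $\tau$,

$$P(\Omega_R^c)=O(R^{-\infty}).\tag{10}$$

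LEMMA 15. *On $\Omega_R$, every good site $j\in I$ with $\varepsilon_j=1$ is a free switch.*

PROOF. Since $j$ is good, the Hessian of $f$ on $B_j$ has all its eigenvalues below $-1$, and

$$|f(j)-\ell-\delta|+|\nabla f(j)|<\delta/4.$$

Taylor's formula gives

$$f(j)>\ell+\tfrac34\delta,\qquad f(x)\leq\ell+\tfrac54\delta-\tfrac12|x-j|^2\quad(x\in B_j).\tag{11}$$

For every $t$ we have $|F_t-f|_2\leq2\delta\tau(0)$. Together with (6) and (11), this proves (S.1).

On $B_j$ we have $F_t=f+\delta(t_j-1)g_j+e$, where $|e|\leq2\delta\tau(L-1)<\delta/4$ by (3) and (4). If $t_j=1$, it follows that $F_t(j)>\ell$. If $t_j=-1$, then throughout $B_j$,

$$F_t<\ell+\tfrac54\delta-\tfrac32\delta+\tfrac14\delta=\ell,$$

because $g_j\geq3/4$ there. This proves (S.2), so $j$ is a switch.

Now let $x\in\Lambda'$ and $r=|x-j|$, so that $r>r_0$. If $r\leq R^\theta$, then $x$ is an interior point of $\Lambda$, and goodness gives

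$$D_\Lambda f(x)=Df(x)>\delta\omega(r)\geq2\delta\tau(r).$$

If $r>R^\theta$, the inequality $D_\Lambda f(x)>2\delta\tau(r)$ follows from the definition of $\Omega_R$. In both cases (8) gives $\mu_\varepsilon(x,r)>0$. Hence $j$ is free. $\square$

COMPLETION OF THE PROOF OF PROPOSITION 6. For fixed $(F,I)$, Lemma 14 shows that the sets

$$\{\varepsilon':\varepsilon_j'=\varepsilon_j\text{ for all }j\in I\setminus S(\varepsilon)\}$$

partition $\{-1,1\}^I$ into subcubes. Let $\mathcal G_R$ be generated by $F$, $I$ and the subcube containing $\varepsilon$. By Lemma 11(i), $\varepsilon$ is conditionally uniform on this subcube. Its $M_R$ free signs are therefore conditionally independent and fair. Taking $Y_R$ to be the quantity (9) proves part (i).

Choose $T>0$ such that $P(\zeta_j<-T)\leq p_0/8$. Let $J^*$ be the set of good sites $j\in J$ with $\zeta_j\geq-T$. Then

$$|J^*|\geq\Psi(f)-\#\{j\in J:\zeta_j<-T\}.\tag{12}$$

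Let $M^*$ be the number of $j\in J^*\cap I$ with $\varepsilon_j=1$. By Lemma 11(ii), conditionally on $f$ and $(\zeta_j)$, the variable $M^*$ stochastically dominates a binomial variable with parameters $|J^*|$ and

$$p_1=\tfrac12e^{-2\delta(T+\delta)/s^2}.$$

Lemma 15 gives $M_R\geq M^*$ on $\Omega_R$. By Lemma 12, (10) and (12),

$$EM_R\geq\big(\tfrac78p_0p_1-P(\Omega_R^c)\big)|J|\geq cR^d,$$

which is part (ii).

Finally, assume (C.3). Lemma 13, (12) and Hoeffding's inequality give $|J^*|\geq p_0|J|/4$, except on an event of probability $O(R^{-\infty})$. A conditional application of Hoeffding's inequality then gives $M^*\geq p_0p_1|J|/8$, with an exception of the same order. Together with (10), this proves part (iii). $\square$

## REFERENCES

AIZENMAN, M., GERMINET, F., KLEIN, A. and WARZEL, S. (2009). On Bernoulli decompositions for random variables, concentration bounds, and spectral localization. *Probab. Theory Related Fields* **143** 219–238.

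AZAÏS, J.-M. and WSCHEBOR, M. (2009). *Level Sets and Extrema of Random Processes and Fields*. Wiley, Hoboken, NJ.

BELIAEV, D., MCAULEY, M. and MUIRHEAD, S. (2022). Fluctuations of the number of excursion sets of planar Gaussian fields. *Probab. Math. Phys.* **3** 105–144.

BELIAEV, D., MCAULEY, M. and MUIRHEAD, S. (2024). A central limit theorem for the number of excursion set components of Gaussian fields. *Ann. Probab.* **52** 882–922.

CUZICK, J. (1976). A central limit theorem for the number of zeros of a stationary Gaussian process. *Ann. Probab.* **4** 547–556.

DOBRUSHIN, R. L. and TIROZZI, B. (1977). The central limit theorem and the problem of equivalence of ensembles. *Comm. Math. Phys.* **54** 173–192.

ESTRADE, A. and LEÓN, J. R. (2016). A central limit theorem for the Euler characteristic of a Gaussian excursion set. *Ann. Probab.* **44** 3849–3878.

LEDOUX, M. (2001). *The Concentration of Measure Phenomenon*. Amer. Math. Soc., Providence, RI.

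MCDONALD, D. R. (1979). On local limit theorem for integer-valued random variables. *Theory Probab. Appl.* **24** 613–619.

NAZAROV, F. and SODIN, M. (2009). On the number of nodal domains of random spherical harmonics. *Amer. J. Math.* **131** 1337–1357.

NAZAROV, F. and SODIN, M. (2016). Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. *J. Math. Phys. Anal. Geom.* **12** 205–278.

NAZAROV, F. and SODIN, M. (2020). Fluctuations in the number of nodal domains. *J. Math. Phys.* **61** 123302.

PENROSE, M. D. and PERES, Y. (2011). Local central limit theorems in stochastic geometry. *Electron. J. Probab.* **16** 2509–2544.

SLUD, E. (1991). Multiple Wiener–Itô integral expansions for level-crossing-count functionals. *Probab. Theory Related Fields* **87** 349–366.
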